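\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dP}{d_{\mathbf P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\graph}[1]{\mathrm{graph}\,(#1)}

\title[Intrinsic regular graphs in Carnot groups]{A short proof of the characterization of intrinsic regular graphs in Carnot groups}
\author{Claude}
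\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a Carnot group, the graph of a map with horizontal target is an intrinsic regular level set exactly when the map is uniformly intrinsic differentiable. For hypersurfaces in groups of step 2, this is also equivalent to solving a system of Burgers type, in the approximate or in the broad* sense. We give short and self-contained proofs of these two theorems of Di Donato. A single mollification takes the place of Whitney's extension theorem, and a nearest point argument takes the place of the H\"older estimates along characteristics.
\end{abstract}

\maketitle

\section{Introduction}

A theory of rectifiable sets needs a class of model surfaces. In a Carnot group $\G$ the usual models are the $\G$-regular surfaces, the non critical level sets of maps with continuous horizontal derivatives. When $\G$ splits as a product $\W\cdot\HH$ of homogeneous subgroups, with $\HH$ horizontal and transversal to the surface, such a level set is locally an intrinsic graph
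\[
\graph\phi=\{A\cdot\phi(A):A\in\cO\},\qquad \phi:\cO\subset\W\to\HH,
\]
see \cite{FSSCifs,Mag}. The question is which maps $\phi$ arise in this way.

In Heisenberg groups the answer was found by Ambrosio, Serra Cassano and Vittone \cite{ASCV}, and completed in \cite{AS,BSC}. Di Donato \cite{DD} extended it with two theorems. The first holds in every Carnot group and says that $\graph\phi$ is a regular level set if and only if $\phi$ is uniformly intrinsic differentiable. The second concerns hypersurfaces in groups of step 2, where $\phi$ becomes a real function $\psi$. It characterizes regularity through the non linear system
\begin{equation}\label{system}
(D^\psi_2\psi,\dots,D^\psi_m\psi)=w,\qquad w\text{ continuous},
\end{equation}
either by smooth approximation, or by asking that $\psi$ be a little $1/2$-H\"older broad* solution.

The proof of the first theorem in \cite{DD} uses the implicit function theorem, a Morrey inequality and Whitney's extension theorem, all in their versions for Carnot groups. The proof of the second one estimates $\psi$ in the vertical directions by comparing characteristics, and then concatenates characteristics. Antonelli, Di Donato, Don and Le Donne \cite{ADDL} later showed that the H\"older assumption is redundant. They rely on the first theorem, prove a criterion valid in any step which includes a vertical H\"older condition (see also \cite{Koz}), and verify that condition in step 2 by lifting the problem to a free group.

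In this paper we prove both theorems in full, together with this improvement (Theorems \ref{thmA} and \ref{thmB}). None of the tools just listed is used. Beyond the basic structure of Carnot groups, we only quote the fact that each point is a product of boundedly many horizontal elements of controlled size. We work throughout with the \emph{height} $u(A\cdot h)=h-\phi(A)$ above the graph.

In Section 3 we observe that uniform intrinsic differentiability of $\phi$ is just uniform Pansu differentiability of $u$ at the points of the graph. In Section 4 we consider the mollification $u_t$ of $u$ at scale $t$. A defining function for the graph is then $f(P)=u_t(P)$, where $t$ solves the scalar equation $t=|u_t(P)|$. This choice of scale adapts Lieberman's construction of a regularized distance \cite{Lie}.

In Section 5 the zero sets of the same functions $u_t$ give the smooth approximations. Level sets of mollified functions were used for similar purposes in \cite{FSSCifs,ASCV,Vit}. As $u_t$ is defined along any compact part of the graph, we obtain the approximation on all of $\cO$, as stated in \cite{DD}, without gluing local pieces. Gluing is delicate because \eqref{system} is non linear: the approximation in \cite{ADDL} is only local, and the introduction of \cite{ADD} discusses the difference.

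The passage from broad* solutions to differentiability rests on two observations. A horizontal curve which points to one side of the graph cannot cross it (Lemma \ref{nocross}); the proof is the nearest point argument of Bony \cite{Bony} for flow invariant sets, see also \cite{Bre}. In step 2, such curves reach every point of a vertical half-space (Lemma \ref{steer}); they are written down with sinusoids, as is customary in control theory \cite{MS}. Deducing flatness or a cone property from monotonicity along horizontal curves is an idea from the theory of sets of finite perimeter \cite{FSSC2,MV,DD2}, and a reachability result close to Lemma \ref{steer} is in \cite{Mor}. Our point is that Bony's argument makes this idea apply directly to broad* solutions, with no information on the perimeter or on the vertical regularity.

\section{Notations and preliminary results}

\subsection{Carnot groups}
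We refer to \cite{BLU,FS} for the following standard facts. In exponential coordinates a Carnot group of step $\kappa$ is $\G=(\R^N,\cdot,\delta_\lambda)$, with layers $\G^1,\dots,\G^\kappa$, identity $0$ and inverse $P^{-1}=-P$. We write $P^1$ for the component of $P$ in $\G^1=\R^m$, so that $(PQ)^1=P^1+Q^1$. Let $e_1,\dots,e_m$ be the basis of $\G^1$, and let $X_i$ be the left invariant vector field with $X_i(0)=e_i$. Lebesgue measure is a Haar measure, and $\delta_\lambda$ multiplies it by $\lambda^{\mathfrak q}$, where $\mathfrak q$ is the homogeneous dimension.

The symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are Euclidean. We fix a symmetric and subadditive homogeneous norm $\|\cdot\|$ which equals $|\cdot|$ on $\G^1$ (see \cite[Theorem 5.1]{FSSC2}), and we set $\cU(P,r)=\{Z:\|P^{-1}Z\|<r\}$. On bounded sets
\begin{equation}\label{compare}
C^{-1}|P-Z|\le\|P^{-1}Z\|\le C|P-Z|^{1/\kappa}.
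\end{equation}

\begin{lem}[{\cite[Lemma 1.40]{FS}}]\label{chow}
There are constants $N_0$ and $C$ such that every $Y\in\G$ is a product $v_1\cdots v_{N_0}$ with $v_i\in\G^1$ and $|v_i|\le C\|Y\|$.
\end{lem}

\subsection{$C^1_\G$ functions}
The homogeneous homomorphisms $g:\G\to\R^k$ are the linear functions of $Y^1$. We put $|g|=\sup_{\|Y\|\le1}|g(Y)|$. A map $f$ is \emph{P-differentiable} at $P$ if, for such a homomorphism $\dP f(P)$,
\[
f(PY)=f(P)+\dP f(P)(Y)+o(\|Y\|)\qquad\text{as }Y\to0 .
\]
For $\cU\subset\G$ open, $f\in C^1_\G(\cU,\R^k)$ means that $\dP f$ exists and is continuous in $\cU$. Smooth maps are in this class, and $\dP f(P)(e_i)=X_if(P)$.

\begin{lem}\label{strict}
Let $f\in C^1_\G(\cU,\R^k)$, $Q_0\in\cU$ and $g=\dP f(Q_0)$. Then
\[
f(PY)-f(P)=g(Y)+o(\|Y\|)\qquad\text{as }(P,Y)\to(Q_0,0).
\]
\end{lem}

\begin{proof}
For $v\in\G^1$ the derivative of $s\mapsto f(Z\cdot sv)$ is $\dP f(Z\cdot sv)(v)$. Write $Y$ as in Lemma \ref{chow} and integrate along the corresponding broken line from $P$ to $PY$. On this line $\dP f=g+o(1)$, and $\sum g(v_i)=g(Y)$.
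\end{proof}

\subsection{Complementary subgroups and graphs}
Let $\HH\subset\G^1$ be a horizontal subgroup of dimension $k$. Its group law is addition, and we identify it isometrically with $\R^k$. A homogeneous Lie subgroup $\W$ is \emph{complementary} to $\HH$ if each $P\in\G$ is uniquely a product $P_\W P_\HH$ with $P_\W\in\W$ and $P_\HH\in\HH$. Since $\W$ is a graded subspace, counting dimensions shows that it is the sum of $\G^2,\dots,\G^\kappa$ and of a complement of $\HH$ in $\G^1$. Hence $P\mapsto P_\HH$ is a homogeneous homomorphism with kernel $\W$, and $\|P_\W\|\le C\|P\|$.

From now on $\W$ is complementary to $\HH$, the set $\cO$ is open in $\W$, and $\phi:\cO\to\HH$. We put $\Phi(A)=A\phi(A)$ and $S=\graph\phi=\Phi(\cO)$. On the open set $\Omega=\cO\cdot\HH$ we define the \emph{height}
\[
u(P)=P_\HH-\phi(P_\W)\in\HH .
\]
Then
\begin{equation}\label{height}
S=\{u=0\},\qquad P=\Phi(P_\W)\cdot u(P),\qquad u(Ph)=u(P)+h\quad\text{for }h\in\HH .
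\end{equation}

\section{Intrinsic differentiability}

A map $\ell:\W\to\HH$ is \emph{intrinsic linear} if its graph is a homogeneous subgroup $\T$. In this case $\T$ is complementary to $\HH$, and the height $g(Y)=Y_\HH-\ell(Y_\W)$ of $\ell$ is the projection on $\HH$ along $\T$. So $g$ is a homogeneous homomorphism with $g_{|\HH}=\mathrm{id}$. Conversely, any such $g$ is the height of $\ell=-g_{|\W}$, which is intrinsic linear because its graph is $\ker g$.

For $A\in\cO$, the translated set $\Phi(A)^{-1}S$ is the graph of
\[
\phi^A(B)=\phi\big(A\phi(A)B\phi(A)^{-1}\big)-\phi(A).
\]

\begin{defi}[{\cite{DD}}]
The map $\phi$ is \emph{uniformly intrinsic differentiable} (u.i.d.) at $A_0\in\cO$ if there is an intrinsic linear map $\ell=d\phi_{A_0}$ such that
\[
\phi^A(B)=\ell(B)+o(\|B\|)\qquad\text{as }(A,B)\to(A_0,0)\text{ in }\cO\times\W .
\]
It is u.i.d.\ in an open set if it is u.i.d.\ at each of its points.
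\end{defi}

\begin{lem}\label{reform}
Let $\ell$ be intrinsic linear, with height $g$. Then $\phi$ is u.i.d.\ at $A_0$ with differential $\ell$ if and only if $\phi$ is continuous at $A_0$ and
\begin{equation}\label{uid}
u(\Phi(A)Y)=g(Y)+o(\|Y\|)\qquad\text{as }(A,Y)\to(A_0,0)\text{ in }\cO\times\G .
\end{equation}
\end{lem}

\begin{proof}
Taking $A=A_0$ in the definition gives continuity at $A_0$. The $\W$-component of $\Phi(A)Y$ is $A\phi(A)Y_\W\phi(A)^{-1}$, and its $\HH$-component is $\phi(A)+Y_\HH$. Therefore
\[
u(\Phi(A)Y)-g(Y)=\ell(Y_\W)-\phi^A(Y_\W).
\]
We conclude by $\|Y_\W\|\le C\|Y\|$ in one direction, and by taking $Y\in\W$ in the other.
\end{proof}

\begin{prop}\label{unif}
Let $\phi$ be u.i.d.\ in $\cO$, let $g_A$ be the height of $d\phi_A$, and let $K\subset\cO$ be compact. Then
\begin{enumerate}
\item $A\mapsto g_A$ is continuous;
\item $u(\Phi(A)Y)=g_A(Y)+o(\|Y\|)$ as $Y\to0$, uniformly for $A\in K$;
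\item if $\kappa\ge2$ then $\phi\in h^{1/\kappa}_{loc}(\cO)$, that is, for every such $K$,
\[
|\phi(A')-\phi(A)|=o(|A'-A|^{1/\kappa})\quad\text{as }|A'-A|\to0,\text{ uniformly for }A,A'\in K.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Given $A_0$ and $\eps>0$, there are a neighbourhood $\cI$ of $A_0$ and $r>0$ such that
\[
|u(\Phi(A)Y)-g_{A_0}(Y)|\le\eps\|Y\|\qquad\text{for }A\in\cI,\ \|Y\|<r .
\]
Fix $A\in\cI$, replace $Y$ with $\delta_tY$, divide by $t$ and let $t\to0$. We get $|g_A-g_{A_0}|\le\eps$, which proves (1). The last inequality thus holds with $g_A$ and $2\eps$ in place of $g_{A_0}$ and $\eps$, and (2) follows by covering $K$.

For (3) take $Y=\Phi(A)^{-1}A'\phi(A)$, so that $u(\Phi(A)Y)=\phi(A)-\phi(A')$. As $Y$ is a polynomial in $A,A',\phi(A)$ which vanishes for $A'=A$, we have $|Y|\le C|A'-A|$. Hence $|g_A(Y)|\le C|A'-A|$ and $\|Y\|\le C|A'-A|^{1/\kappa}$, and we apply (2).
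\end{proof}

By \eqref{compare}, statement (3) remains true with $\|A^{-1}A'\|$ in place of $|A'-A|$, which is the form used to define $h^{1/\kappa}_{loc}$ in \cite{DD}. Either form can be used in Theorem \ref{thmB} below.

\section{$\G$-regular surfaces}

The following is Theorem 4.1 of \cite{DD}. No continuity of $\phi$ is assumed.

\begin{theorem}\label{thmA}
Let $\W$ and $\HH$ be complementary subgroups of a Carnot group $\G$, with $\HH$ horizontal of dimension $k$. Let $\cO\subset\W$ be open, $\phi:\cO\to\HH$, $S=\graph\phi$ and $A_0\in\cO$. The following are equivalent:
\begin{enumerate}
\item there are an open neighbourhood $\cU$ of $\Phi(A_0)$ and $f\in C^1_\G(\cU,\R^k)$ such that $S\cap\cU=\{f=0\}$ and $\dP f(Q)_{|\HH}$ is bijective for all $Q\in\cU$, with inverse depending continuously on $Q$;
\item $\phi$ is u.i.d.\ in a neighbourhood of $A_0$.
\end{enumerate}
Moreover, if $f$ is as in {\rm(1)} and $\Phi(A)\in\cU$, then
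\begin{equation}\label{formula}
d\phi_A=-\big(\dP f(\Phi(A))_{|\HH}\big)^{-1}\circ\dP f(\Phi(A))_{|\W}.
\end{equation}
\end{theorem}

The proof needs one lemma. Fix an even function $\eta\in C^\infty_c(\cU(0,1))$ with integral $1$. For a continuous function $v$ and $t>0$, set
\begin{equation}\label{moll}
v_t(P)=\int v(P\,\delta_tY)\,\eta(Y)\,dY=\int v(Z)\,t^{-\mathfrak q}\,\eta\big(\delta_{1/t}(P^{-1}Z)\big)\,dZ .
\end{equation}
This is a smooth function of $(P,t)$, as long as the closure of $\cU(P,t)$ lies in the open set where $v$ is defined.

\begin{lem}\label{mollify}
Let $\phi$ be u.i.d.\ in $\cO$ and let $K\subset\cO$ be compact. There are $t_0>0$ and $\theta:(0,t_0]\to[0,\frac14]$, with $\theta(t)\to0$ as $t\to0$, such that
\begin{equation}\label{key}
\frac{|u_t(P)-u(P)|}{t}+|\partial_tu_t(P)|+|\dP u_t(P)-g_{P_\W}|\le\theta(t)
\end{equation}
whenever $0<t\le t_0$, $P_\W\in K$ and $|u(P)|\le2t$.
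\end{lem}

\begin{proof}
Differentiate the kernel in the last integral of \eqref{moll}. We see that $t\,\partial_tv_t$ and $t\,X_iv_t$ are again given by \eqref{moll}, with $\eta$ replaced by other fixed functions in $C^\infty_c(\cU(0,1))$. Hence
\[
\frac{|v_t(P)|}{t}+|\partial_tv_t(P)|+|\dP v_t(P)|\le\frac Ct\sup_{\cU(P,t)}|v| .
\]
Given $P$, put $A=P_\W$ and apply this to $v=u-a$, where $a(Z)=g_A(\Phi(A)^{-1}Z)$. Since $\eta$ is even and $g_A$ is odd, $a_s=a$ for all $s>0$. Also $\dP a=g_A$, and $a(P)=u(P)$ by \eqref{height}. So the left hand side above is the left hand side of \eqref{key}. Finally $\cU(P,t)\subset\cU(\Phi(A),3t)$, and on this ball $|v|=o(t)$, uniformly for $A\in K$, by Proposition \ref{unif}\,(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
$\mathbf{(1)\Rightarrow(2)}$. Let $Q_0=\Phi(A_0)$. Composing $f$ with a linear isomorphism, we may assume that $g=\dP f(Q_0)$ is the identity on $\HH$.

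We first check that $\phi$ is continuous at $A_0$. Fix a small $\rho>0$. By Lemma \ref{strict}, for $A$ close enough to $A_0$ the map $T(h)=h-f(A\phi(A_0)h)$ is $\frac12$-Lipschitz on $\{h\in\HH:|h|\le\rho\}$, and $|T(0)|\le\rho/2$. So $T$ has a fixed point $h$ in this ball. Then $A\phi(A_0)h\in S$, whence $|\phi(A)-\phi(A_0)|=|h|\le\rho$.

Since $f$ vanishes on $S\cap\cU$, Lemma \ref{strict} now gives
\begin{equation}\label{fg}
f(\Phi(A)Y)=g(Y)+o(\|Y\|)\qquad\text{as }(A,Y)\to(A_0,0).
\end{equation}
With $A=P_\W$ and $Y=u(P)$ this reads $f(P)=u(P)+o(|u(P)|)$ as $P\to Q_0$, that is, $u=f+o(|f|)$. Thus \eqref{fg} holds with $u$ in place of $f$. By Lemma \ref{reform}, $\phi$ is u.i.d.\ at $A_0$ with differential $-g_{|\W}$, which is \eqref{formula}. The same argument applies at each $A$ with $\Phi(A)\in\cU$, and these points form a neighbourhood of $A_0$.

\medskip
$\mathbf{(2)\Rightarrow(1)}$. We may assume that $\phi$ is u.i.d.\ in $\cO$. Apply Lemma \ref{mollify} to a compact neighbourhood $K$ of $A_0$, and let
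\[
\cU=\{P:P_\W\in\operatorname{int}K,\ |u(P)|<t_0/2\}.
\]
For $P\in\cU\setminus S$, estimate \eqref{key} holds on the interval $\frac12|u(P)|\le t\le2|u(P)|$. It shows that $u_t(P)\ne0$ there, and that the smooth function $t-|u_t(P)|$ is negative at the left endpoint, is positive at the right endpoint, and has $t$-derivative at least $\frac34$. Hence this function has exactly one zero $\tau(P)$ in the interval. By the Euclidean implicit function theorem, $\tau$ is smooth in $\cU\setminus S$ and $|X_i\tau|\le\frac43|X_iu_t|_{t=\tau}\le C$. Define
\[
f(P)=u_{\tau(P)}(P)\quad\text{on }\cU\setminus S,\qquad f=0\quad\text{on }\cU\cap S .
\]
Off $S$ the map $f$ is smooth and $|f|=\tau>0$, so $\{f=0\}=S\cap\cU$. From $X_if=X_iu_t+\partial_tu_t\,X_i\tau$ at $t=\tau$, and from \eqref{key}, we obtain on $\cU\setminus S$
\[
|f(P)-u(P)|\le2\,\theta(\tau(P))\,|u(P)|,\qquad|\dP f(P)-g_{P_\W}|\le C\,\theta(\tau(P)).
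\]
Here $\tau(P)\le2|u(P)|\to0$ as $P$ tends to a point $\Phi(A)\in\cU$. The first inequality and \eqref{uid} show that $f$ is P-differentiable at $\Phi(A)$, with differential $g_A$. The second one and Proposition \ref{unif}\,(1) show that $\dP f$ is continuous at $\Phi(A)$. So $f\in C^1_\G(\cU,\R^k)$. As $\dP f(\Phi(A_0))_{|\HH}=\mathrm{id}$, we get (1) after shrinking $\cU$.
\end{proof}

\section{1-Codimensional intrinsic graphs in Carnot groups of step 2}

\subsection{Carnot groups of class $\cB$}
Let $\cB^{(l)}=(b^l_{ij})$, $l=1,\dots,n$, be linearly independent skew-symmetric $m\times m$ matrices. For $x,x'\in\R^m$, let $[x,x']\in\R^n$ have components $\langle\cB^{(l)}x,x'\rangle$. By linear independence these brackets span $\R^n$. The associated group \emph{of class $\cB$} is $\G=\R^m\times\R^n$ with
\[
(x,y)\cdot(x',y')=\big(x+x',\,y+y'+\tfrac12[x,x']\big),\qquad\delta_\lambda(x,y)=(\lambda x,\lambda^2y).
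\]
Every Carnot group of step 2 has this form \cite[Chapter 3]{BLU}.

For $v\in\R^m$ we write $X_v=\sum v_jX_j$, so that $X_v(x,y)=(v,\frac12[x,v])$. A $C^1$ curve $\Gamma$ is \emph{horizontal with control} $v(\cdot)$ if $\dot\Gamma(t)=X_{v(t)}(\Gamma(t))$. Left translations do not change the control, and $\delta_r$ multiplies it by $r$.

\subsection{The intrinsic gradient}
In this section the horizontal subgroup is $\V=\R e_1$ and $\W=\{x_1=0\}$. We identify them with $\R$ and $\R^{m+n-1}$, and the map $\phi$ with a continuous function $\psi:\cO\to\R$. The symbols $\Phi$, $S$, $\Omega$, $u$ keep their meaning. The \emph{intrinsic derivatives} are the continuous vector fields on $\cO$
\[
D^\psi_j=X_{j|\W}+\psi\sum_{l=1}^nb^l_{j1}\partial_{y_l},\qquad j=2,\dots,m .
\]
As a distribution, $D^\psi_j\psi$ means $X_j\psi+\frac12\sum_lb^l_{j1}\partial_{y_l}(\psi^2)$.

Use $(A,h)\mapsto A\cdot he_1$ as coordinates on $\G$. Then $S$ is the ordinary graph $h=\psi(A)$, and the identity $he_1\cdot te_j=(te_j,\,th[e_1,e_j])\cdot he_1$ gives
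\begin{equation}\label{coord}
X_1=\partial_h,\qquad X_j=X_{j|\W}+h\sum_{l=1}^nb^l_{j1}\partial_{y_l}.
\end{equation}
In particular $X_j=D^\psi_j$ at the points of $S$.

\subsection{Broad* solutions}
Let $\cI(A,\delta)=\cU(A,\delta)\cap\W$.

\begin{defi}[\cite{ASCV,DD}]\label{broad}
Let $w=(w_2,\dots,w_m)\in C(\cO,\R^{m-1})$. A continuous $\psi$ is a \emph{broad* solution} of \eqref{system} if for each $A\in\cO$ there are $0<\delta_2<\delta_1$, with $\cI(A,\delta_1)\subset\cO$, such that the following holds. For all $B\in\cI(A,\delta_2)$ and $j=2,\dots,m$ there is a $C^1$ curve $\gamma:[-\delta_2,\delta_2]\to\cI(A,\delta_1)$ with
\begin{equation}\label{char}
\gamma(t)=B+\int_0^tD^\psi_j(\gamma(r))\,dr,\qquad\psi(\gamma(t))=\psi(B)+\int_0^tw_j(\gamma(r))\,dr .
\end{equation}
\end{defi}

By \eqref{coord}, the identities \eqref{char} say that $\Phi\circ\gamma$ is a $C^1$ curve in $S$ with velocity $X_j+w_jX_1$.

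The equivalence of (1)--(4) below is the main theorem of \cite[Section 5]{DD}. Condition (5) was added in \cite[Theorem 6.17]{ADDL}.

\begin{theorem}\label{thmB}
Let $\G$ be of class $\cB$, let $\cO\subset\W$ be open, and let $\psi:\cO\to\R$ be continuous, with graph $S$. The following are equivalent:
\begin{enumerate}
\item each point of $S$ is the centre of a ball $\cU$ on which there is $f\in C^1_\G(\cU,\R)$ with $X_1f>0$ and $S\cap\cU=\{f=0\}$;
\item $\psi$ is u.i.d.\ in $\cO$;
\item for some continuous $w$, system \eqref{system} holds in the sense of distributions, and there are $\psi_\eps\in C^1(\cO)$, $0<\eps<1$, such that $\psi_\eps\to\psi$ and $D^{\psi_\eps}_j\psi_\eps\to w_j$ for $j=2,\dots,m$, uniformly on compact subsets of $\cO$, as $\eps\to0$;
\item $\psi\in h^{1/2}_{loc}(\cO)$, and $\psi$ is a broad* solution of \eqref{system} for some continuous $w$;
\item $\psi$ is a broad* solution of \eqref{system} for some continuous $w$.
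\end{enumerate}
\end{theorem}

Two lemmas are needed for $(5)\Rightarrow(2)$. In the first one all balls and distances are Euclidean.

\begin{lem}\label{nocross}
Let $\psi$ be a broad* solution of \eqref{system}, and put $g_A(v)=v_1-\sum_{j\ge2}w_j(A)v_j$. Let $\sigma\in\{1,-1\}$, and let $\mathcal D\subset\Omega$ be a closed ball of radius $3\rho$. Let $\Gamma$ be a horizontal curve on $[0,1]$, with control $v$, which lies in the concentric open ball of radius $\rho$. Suppose that $\Gamma(0)\in S$ and that
\[
\sigma g_A(v(t))\ge0\qquad\text{for all }t\in[0,1]\text{ and all }A\text{ with }\Phi(A)\in\mathcal D .
\]
Then $\sigma u(\Gamma(1))\ge0$.
\end{lem}

\begin{proof}
The set $E=\{P\in\mathcal D:\sigma u(P)\ge0\}$ is compact. The function $F(t)=\operatorname{dist}(\Gamma(t),E)^2$ is Lipschitz, and $F(0)=0$. By Gronwall's lemma it suffices to prove $F'(t)\le CF(t)$ at each $t\in(0,1)$ where $F$ is differentiable. This is clear if $F(t)=0$.

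If $F(t)>0$, let $Q\in E$ be a nearest point to $\Gamma(t)$, and put $\nu=\Gamma(t)-Q$ and $v=v(t)$. Since $|\nu|\le|\Gamma(t)-\Gamma(0)|<2\rho$, the point $Q$ is interior to $\mathcal D$. It is not interior to $E$, so $u(Q)=0$ and $Q=\Phi(A)$ for some $A$. By minimality, $\langle\nu,\dot c(0)\rangle\le0$ for every curve $c:[0,\delta)\to E$ which starts at $Q$ and is differentiable at $0$. Take $c(s)=Q\cdot\sigma se_1$, and then $c(s)=\Phi(\gamma(\pm s))$ with $\gamma$ as in \eqref{char} and $\gamma(0)=A$. We get
\[
\sigma\langle\nu,X_1(Q)\rangle\le0,\qquad\langle\nu,X_j(Q)+w_j(A)X_1(Q)\rangle=0\quad(j=2,\dots,m).
\]
Therefore $\langle\nu,X_v(Q)\rangle=g_A(v)\langle\nu,X_1(Q)\rangle\le0$. The function $s\mapsto|\Gamma(s)-Q|^2-F(s)$ is non negative and vanishes at $s=t$, so
\[
F'(t)=2\langle\nu,X_v(\Gamma(t))\rangle\le2\langle\nu,X_v(\Gamma(t))-X_v(Q)\rangle\le C|\nu|^2=CF(t).\qedhere
\]
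\end{proof}

\begin{lem}\label{steer}
Let $g:\R^m\to\R$ be linear and non zero, and let $R>0$. There is $M>0$ with the following property. If $Y=(\xi,y)$, $g(\xi)=1$ and $\|Y\|\le R$, then $0$ is joined to $Y$ by a horizontal curve on $[0,1]$ whose control satisfies $g(v(t))=1$ and $|v(t)|\le M$.
\end{lem}

\begin{proof}
Take a basis $c_1,\dots,c_m$ of $\R^m$ with $g(c_1)=1$ and $c_2,\dots,c_m\in\ker g$. Since the brackets span $\R^n$, we can write $y=[a,c_1]+\sum_{p\ge2}[a_p,c_p]$, with $a,a_p\in\ker g$ depending linearly on $y$. If $\xi=c_1+\sum_{p\ge2}\mu_pc_p$ and $b_p=a_p-\mu_pa$, this becomes
\[
y=[a,\xi]+\sum_{p=2}^m[b_p,c_p].
\]
The vectors $a,b_p\in\ker g$ are bounded in terms of $g$ and $R$. Consider the loop in $\ker g$
\[
z(t)=a(1-\cos2\pi t)+\sum_{p=2}^m\Big(c_p(\cos2\pi t-\cos2\pi pt)+\frac{b_p}{\pi p}\sin2\pi pt\Big).
\]
We have $z(0)=z(1)=0$ and $\int_0^1z=a$. By orthogonality of the trigonometric system, $\frac12\int_0^1[z,\dot z]=\sum_p[b_p,c_p]$. Let $x(t)=t\xi+z(t)$. The control $v=\dot x$ is bounded in terms of $g$ and $R$, and $g(v)=1$. The horizontal curve from $0$ with this control ends at $(\xi,\frac12\int_0^1[x,\dot x])$, and an integration by parts gives
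\[
\frac12\int_0^1[x,\dot x]\,dt=\Big[\int_0^1z\,dt,\ \xi\Big]+\frac12\int_0^1[z,\dot z]\,dt=y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
$\mathbf{(1)\Leftrightarrow(2)}$ is Theorem \ref{thmA}; note that the function $f$ built there has $X_1f=1$ on $S$. We prove $(2)\Rightarrow(3)\Rightarrow(5)\Rightarrow(2)$. Then (4) is equivalent to the other conditions by Proposition \ref{unif}\,(3).

\medskip
$\mathbf{(2)\Rightarrow(3)}$. The functions $w_j(A)=-g_A(e_j)$ are continuous by Proposition \ref{unif}. Let $K\subset\cO$ be compact, let $t\le t_0$ be as in Lemma \ref{mollify}, and let $A\in\operatorname{int}K$. On the interval $|h-\psi(A)|\le t$, the function $h\mapsto u_t(A\cdot he_1)$ differs from $h-\psi(A)$ by at most $t/4$, and its derivative is $X_1u_t\ge\frac34$. So it has exactly one zero $\psi^t(A)$ there, and $\psi^t$ is smooth in $\operatorname{int}K$ by the Euclidean implicit function theorem. Differentiating $u_t(A\cdot\psi^t(A)e_1)=0$ along $D^{\psi^t}_j$ and using \eqref{coord}, we find
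\[
D^{\psi^t}_j\psi^t(A)=-\frac{X_ju_t}{X_1u_t}\big(A\cdot\psi^t(A)e_1\big).
\]
By \eqref{key}, $\psi^t\to\psi$ and $D^{\psi^t}_j\psi^t\to w_j$ uniformly in $\operatorname{int}K$ as $t\to0$.

Exhaust $\cO$ by compact sets $K_i\subset\operatorname{int}K_{i+1}$, and take $\zeta_i\in C^\infty_c(\operatorname{int}K_{i+1})$ equal to $1$ near $K_i$. Apply the above with $K=K_{i+1}$, and choose $t_i$ so that the errors are at most $1/i$. The functions $\psi_\eps=\zeta_i\psi^{t_i}$, for $\frac1{i+1}\le\eps<\frac1i$, converge as required. Since $\psi_\eps\to\psi$ and $\psi_\eps^2\to\psi^2$ locally uniformly, \eqref{system} holds in the sense of distributions.

\medskip
$\mathbf{(3)\Rightarrow(5)}$. This is the compactness argument of \cite{ASCV,DD}. Let $\cI(A,\delta_1)\Subset\cO$. On this set the fields $D^{\psi_\eps}_j$ are uniformly bounded for small $\eps$. So there is $\delta_2\in(0,\delta_1)$ such that their integral curves starting from any $B\in\cI(A,\delta_2)$ are defined on $[-\delta_2,\delta_2]$ and stay in $\cI(A,\delta_1/2)$. These curves are equi-Lipschitz, and they satisfy \eqref{char} with $\psi_\eps$ and $D^{\psi_\eps}_j\psi_\eps$ in place of $\psi$ and $w_j$. The limit of a uniformly convergent subsequence satisfies \eqref{char}.

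\medskip
$\mathbf{(5)\Rightarrow(2)}$. Fix $A_0\in\cO$ and $\eps\in(0,1)$. Let $g=g_{A_0}$ be as in Lemma \ref{nocross}, regarded as a homogeneous homomorphism on $\G$; it is the identity on $\V$. Let $M$ be a constant given by Lemma \ref{steer} for both $g$ and $-g$, with $R=(2+|g|)/\eps$. By the continuity of $w$ there is a closed Euclidean ball $\mathcal D\subset\Omega$, centred at $\Phi(A_0)$, such that
\begin{equation}\label{close}
|g_{A'}(v)-g(v)|\le|v|/M\qquad\text{for all }v\in\R^m\text{ and all }A'\text{ with }\Phi(A')\in\mathcal D .
\end{equation}
Given $A\in\cO$, $Y\in\G\setminus\{0\}$ and $\sigma=\pm1$, put
\[
r=\eps\|Y\|,\qquad Y^\sigma=Y\cdot(\sigma r-g(Y))e_1 .
\]
Then $\sigma g(Y^\sigma)=r$ and $\|Y^\sigma\|\le Rr$. Apply Lemma \ref{steer} to $\sigma g$ and $\delta_{1/r}Y^\sigma$, dilate the curve by $r$ and translate it by $\Phi(A)$. We obtain a horizontal curve from $\Phi(A)$ to $\Phi(A)Y^\sigma$ with $\sigma g(v)=r$ and $|v|\le Mr$. By \eqref{close}, $\sigma g_{A'}(v)\ge0$ whenever $\Phi(A')\in\mathcal D$. As $(A,Y)\to(A_0,0)$ the curve shrinks to $\Phi(A_0)$, so Lemma \ref{nocross} applies for all $(A,Y)$ close enough to $(A_0,0)$. Together with \eqref{height} it gives
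\[
0\le\sigma u(\Phi(A)Y^\sigma)=\sigma\big(u(\Phi(A)Y)-g(Y)\big)+\eps\|Y\| .
\]
The two choices of $\sigma$ yield $|u(\Phi(A)Y)-g(Y)|\le\eps\|Y\|$. This is \eqref{uid}, so $\psi$ is u.i.d.\ at $A_0$, with $d\psi_{A_0}(e_j)=w_j(A_0)$.
\end{proof}

\begin{rem}
In Lemma \ref{nocross} we only used that through each point of $S$, and for each $j$, there is a curve in $S$ whose velocity at that point is $X_j+w_jX_1$. The uniformity in Definition \ref{broad} plays no role. The assumption on the step is essential in Lemma \ref{steer}, and indeed $(5)\Rightarrow(2)$ fails in the Engel group \cite{Koz,ADDL}.
\end{rem}

\end{document}
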